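\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\En{\mathcal{E}}
\def\Len{\mathcal{L}}

\begin{document}

\title[Sharp rigidity of inversive distance circle packings]{Sharp rigidity of infinite inversive distance circle packings in the hexagonal plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Xu and Zhang proved a case of the Bowers--Stephenson rigidity conjecture for weighted Delaunay inversive distance circle packings on the hexagonal triangulation, with translation invariant weights subject to a structure condition. We prove rigidity for all such weights in $[-\frac12,+\infty)$, with no Delaunay, structure or regularity hypothesis. The constant $-\frac12$ is optimal. For weights in $(-1,+\infty)$ whose regular packing is weighted Delaunay, we show that rigidity holds if and only if the three intersection angles have sum at most $2\pi$. The tools are a one-sided maximum principle, a ring lemma, and an inequality for the exterior angles of a simple polygon.
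\end{abstract}

\maketitle

\section{Introduction}

A packing of non-overlapping disks in the plane with hexagonal tangency pattern consists of equal disks. This theorem of Rodin and Sullivan \cite{RS} is the main step in their proof of Thurston's conjecture that circle packings approximate the Riemann mapping. Schramm \cite{Sch} extended it to general triangulations, and He \cite{He} to circles meeting at non-obtuse angles.

Bowers and Stephenson \cite{BS} allowed adjacent circles to have any prescribed inversive distance and conjectured that rigidity persists. Adapting the method of Luo, Sun and Wu \cite{LSW}, Luo, Xu and Zhang \cite{LXZ} confirmed this on the hexagonal triangulation under several hypotheses. We remove these hypotheses throughout their range of inversive distances, and we locate the threshold at which rigidity breaks down.

Let $\T$ be the hexagonal triangulation of the plane, with vertex set $V$. Its edges fall into three parallel classes, numbered $1,2,3$. A translation invariant \emph{weight} $I$ assigns a number $I_k\in(-1,+\infty)$ to the edges of class $k$. All weights in this paper are of this kind.

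\begin{definition}
A \emph{label} is a function $u:V\to\R$. It gives the vertices the radii $r=e^u$, and an edge $vv'$ of class $k$ the length
$$l(vv')=\sqrt{r(v)^2+r(v')^2+2I_kr(v)r(v')}.$$
The label is \emph{embedded} if the lengths satisfy the strict triangle inequalities on each face, and the resulting surface is flat with injective developing map, that is, isometric to an open set in the plane.

The weight is \emph{admissible} if the numbers $\lambda_k=\sqrt{2+2I_k}$ are the sides of a non-degenerate triangle $T_0$, so that the constant labels are embedded. An admissible weight is \emph{rigid} if every embedded label is constant.
\end{definition}

The \emph{geometric center} of a non-degenerate face $v_iv_jv_k$ is the point having equal powers with respect to its three circles. Let $h_{ij,k}$ be its signed distance to the line $v_iv_j$, positive on the side of $v_k$. A label is \emph{weighted Delaunay} if $h_{ij,k}+h_{ij,m}\ge0$ for all pairs of faces $v_iv_jv_k$, $v_iv_jv_m$. A constant label is weighted Delaunay exactly when $T_0$ is not obtuse. The \emph{structure condition} is
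\begin{equation}\label{structure}
\gamma_k:=I_k+I_iI_j\ge0,\qquad \{i,j,k\}=\{1,2,3\}.
\end{equation}
Theorem 1.3 of \cite{LXZ} assumes that $I$ has all its values in $(-\frac12,1]$ or all in $[0,+\infty)$, that it satisfies \eqref{structure} and a regularity condition, and that the constant label is weighted Delaunay. It concludes that every embedded \emph{weighted Delaunay} label is constant. Our first result is the following.

\begin{theorem}\label{thmA}
Every admissible weight with values in $[-\frac12,+\infty)$ is rigid. No constant weight in $(-1,-\frac12)$ is rigid.
\end{theorem}

To go below $-\frac12$, let $\Theta_k=\arccos(\min\{I_k,1\})$. This is the intersection angle along the edges of class $k$, taken to be $0$ for disjoint circles.

\begin{theorem}\label{thmB}
Let $I$ be an admissible weight with values in $(-1,+\infty)$.
\begin{description}
\item[(a)] If $\Theta_1+\Theta_2+\Theta_3>2\pi$, there is a non-constant periodic label whose surface is isometric to the whole plane.
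\item[(b)] If the constant label is weighted Delaunay, then $I$ is rigid if and only if $\Theta_1+\Theta_2+\Theta_3\le2\pi$.
\item[(c)] If $I$ satisfies the structure condition, then $I$ is rigid.
\end{description}
\end{theorem}

Part (b) settles the problem for every weighted Delaunay reference packing, which is the setting of \cite{LXZ}. The competing packing is only assumed to be embedded. We expect the criterion in (b) to hold for all admissible weights, but we have not proved this. The case left open is that in which $\sum\Theta_k\le 2\pi$, $T_0$ is obtuse, some $I_k$ is less than $-\frac12$, and \eqref{structure} fails.

Among later works, Luo, Xu and Zheng \cite{LXZh} treat maximum principles for general weighted Delaunay discrete conformal structures. Ge, Jia, Yu and Zhou \cite{GJYZ} extended He's theorem to obtuse angles. They allow arbitrary triangulations, but require $I\le1$ and \eqref{structure}. Hua and Zhou classified all flat labels on $\T$, embedded or not, for tangent circles \cite{HZ1} and for vertex scaling \cite{HZ2}. The latter result needs no Delaunay condition. Its proof pairs changes of angles with changes of the label, as we also do, and relies on a convex potential for each face. For inversive distances, convexity comes from \eqref{structure}; see \cite{Guo,Luo,Xu}. Theorems \ref{thmA} and \ref{thmB}(b) have to do without it.

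The paper is arranged as follows. Section \ref{s2} collects basic formulas and proves Theorem \ref{thmB}(a). Section \ref{s3} contains the maximum principle, the ring lemma and two inequalities used to estimate the energy. Section \ref{s4} proves the rigidity statements.

\section{Preliminaries on inversive distance circle packings in the hexagonal plane}\label{s2}

Fix an admissible weight. Let $\alpha_k$ be the angle of $T_0$ opposite to $\lambda_k$, let $R_0$ be the circumradius of $T_0$, and put
$$w_k=\cot\alpha_k,\qquad a_k=\pi-\Theta_k .$$
The condition $\sum\Theta_k\le2\pi$ becomes $a_1+a_2+a_3\ge\pi$.

We identify $V$ with the lattice in $\C$ given by the label $u=0$, whose faces are congruent to $T_0$. The neighbors of $v$ are $v+e_1,\dots,v+e_6$ in cyclic order, with $e_{j+3}=-e_j$ and $e_j$ of class $j$. Classes are read modulo $3$. We write
$$\nabla_jf=f(\cdot+e_j)-f,\qquad \Delta f=\sum_{j=1}^6w_j\nabla_jf,\qquad \mu=\sum_{j=1}^6(\nabla_ju)^2 .$$
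For a face $T$, let $\mu(T)$ be the sum of the squared differences of $u$ along its sides. Then $\mu(T)\le3\mu(v)$ for $v\in T$, and $\mu(v)\le\sum_{T\ni v}\mu(T)$. The letters $C,c$ denote positive constants that may change from line to line.

\subsection{Basic properties}
In a face $T=v_1v_2v_3$ we take $v_k$ opposite to the side of class $k$, and call its angle $\theta_k$. With $m_k(s)=\sqrt{s^2+2I_ks+1}$, the cosine law reads
\begin{equation}\label{cos}
\cos\theta_i=\frac{(r_i/r_j+I_k)(r_i/r_k+I_j)-\gamma_i}{m_k(r_i/r_j)\,m_j(r_i/r_k)} .
\end{equation}
When a strict triangle inequality fails, we set the angle opposite to the longest side equal to $\pi$ and the other two equal to $0$. The angles are then continuous in $(u_1,u_2,u_3)\in\R^3$. Put
$$N=(r_1+I_3r_2)(r_2+I_1r_3)(r_3+I_2r_1)+(r_2+I_3r_1)(r_3+I_1r_2)(r_1+I_2r_3).$$

\begin{lemma}[\cite{Gl,DG}]\label{jac}
On a non-degenerate face, $-(\partial\theta_i/\partial u_j)$ is the matrix of the quadratic form $\sum_{i<j}(h_{ij,k}/l_{ij})(f_i-f_j)^2$. If $N>0$, this form is positive definite modulo constants.
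\end{lemma}

\begin{proof}
The first assertion is the variation formula of \cite{Gl}, which holds for all weights. Write $b_k=h_{ij,k}/l_{ij}$. In the variables $f_1-f_3$, $f_2-f_3$ the form has determinant $b_1b_2+b_2b_3+b_3b_1$. This is the signed area of the pedal triangle of the geometric center, divided by the area of $T$. The foot on $v_iv_j$ lies at signed distance $r_i(r_i+I_kr_j)/l_{ij}$ from $v_i$. Computed in barycentric coordinates, the ratio of areas is therefore $r_1r_2r_3N/(l_{12}l_{23}l_{31})^2$. So the form is definite when $N>0$. It is positive, since its values on the two coordinate functions add up to twice the area of $T$.
\end{proof}

At a constant label we have $N>0$ and $h_{ij,k}/l_{ij}=w_k/2$. Hence
\begin{gather}
\theta_i=\alpha_i+\tfrac12w_k(u_j-u_i)+\tfrac12w_j(u_k-u_i)+O(\mu(T)),\label{lin}\\
\sum_{i<j}w_k(f_i-f_j)^2\ge c\sum_{i<j}(f_i-f_j)^2.\label{dirichlet}
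\end{gather}

\begin{lemma}\label{basic}
\begin{description}
\item[(a)] The structure condition implies $a_1+a_2+a_3\ge3\pi/2$, and $N>0$ for all radii.
\item[(b)] If $T_0$ is not obtuse and $R_0\ge1$, the structure condition holds.
\item[(c)] If $R_0<1$, there is a non-degenerate spherical triangle $p_1p_2p_3$ with sides $a_1,a_2,a_3$. A face with radii $r_1,r_2,r_3$ is congruent to the triangle with vertices $r_ip_i\in\R^3$, so it is never degenerate.
\end{description}
\end{lemma}

\begin{proof}
(a) Since $\gamma_i+\gamma_j=(1+I_k)(I_i+I_j)$, we get $I_i+I_j\ge0$, and so $a_i+a_j\ge\pi$. Also
$$N=\sum_k\gamma_kr_k(r_i^2+r_j^2)+2(1+I_1I_2I_3)r_1r_2r_3\ge2r_1r_2r_3\prod_k(1+I_k).$$

(b) The cosine and sine laws in $T_0$ give
\begin{equation}\label{gamma}
\frac{\gamma_k}{\lambda_i\lambda_j}=\frac{\lambda_i\lambda_j}4-\cos\alpha_k=(R_0^2-1)\sin\alpha_i\sin\alpha_j+\cos\alpha_i\cos\alpha_j .
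\end{equation}

(c) Inscribe $T_0$ in a circle of radius $R_0$ on the unit sphere. Its vertices $p_i$ are linearly independent, and $\langle p_i,p_j\rangle=1-\lambda_k^2/2=-I_k=\cos a_k$.
\end{proof}

\subsection{Periodic packings beyond the threshold}

\begin{proof}[Proof of Theorem \ref{thmB}(a)]
By hypothesis $\sigma=(a_1+a_2+a_3)/2<\pi/2$. Define positive radii on the four cosets of $2V$ by
$$r=\cos\sigma\ \text{ on }2V,\qquad r=\cos(\sigma-a_k)\ \text{ on }e_k+2V\quad(k=1,2,3).$$
They are not all equal, because $|\sigma-a_k|<\sigma$. An edge of class $k$ joins either the cosets of $0$ and $e_k$, or those of $e_i$ and $e_j$. So its radii are $\cos x$ and $\cos y$, where $x-y=a_k$ or $x+y=a_k$. The identity
$$\cos^2x+\cos^2y-2\cos(x\pm y)\cos x\cos y=\sin^2(x\pm y)$$
shows that every edge of class $k$ has length $\sin a_k$.

Let $a_3$ be the largest of the $a_k$. Then $\sin a_3$ is the largest length, since $a_1+a_2+a_3<\pi$. Moreover
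$$\sin a_3=\lambda_3\cos\tfrac{a_3}2<\lambda_1\cos\tfrac{a_1}2+\lambda_2\cos\tfrac{a_2}2=\sin a_1+\sin a_2 .$$
Thus the surface is a lattice triangulation of the plane.
\end{proof}

Unless the weight is constant, these lengths are not proportional to the $\lambda_k$. So rigidity fails for the metric as well as for the radii.

\section{Maximum principle, ring lemma and energy inequalities}\label{s3}

\subsection{Maximum principle}
In this subsection we assume that
\begin{equation}\label{H}
T_0\text{ is not obtuse},\qquad R_0<1,\qquad a_1+a_2+a_3\ge\pi .
\end{equation}
Then all $w_j\ge0$, and at most one class has $w_j=0$. A \emph{flower} is a choice of radii on a vertex $v$ and its neighbors. Up to scale it is given by the ratios $s_j=r(v)/r(v+e_j)$. It is \emph{flat} if its angles at $v$ add up to $2\pi$.

\begin{theorem}[Maximum principle]\label{max}
Assume \eqref{H}. If a flat flower has $s_j\le1$ whenever $w_j>0$, then $s_j=1$ for all $j$.
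\end{theorem}

We first express the angle sum as the length of a spherical curve. Let $\omega_k$ be the angle at $p_k$ of the triangle in Lemma \ref{basic}(c), so that $\Omega=\omega_1+\omega_2+\omega_3>\pi$. Choose real numbers $\varphi_j$, $j\in\mathbb Z$, with $\varphi_{j+1}-\varphi_j=\omega_{j+2}$. We identify $t\in\R^6$ with the continuous $2\Omega$-periodic function that has $t(\varphi_j)=t_j$ and solves $t''+t=0$ between these points. The curve
$$\Gamma_t(\varphi)=\frac{(\cos\varphi,\ \sin\varphi,\ t(\varphi))}{\sqrt{1+t(\varphi)^2}}$$
is a broken geodesic on the unit sphere, with longitude $\varphi$. Its length over one period is
$$\Len(t)=\int_0^{2\Omega}\frac{\sqrt{1+t^2+t'^2}}{1+t^2}\,d\varphi=\Len(-t).$$

The vector $r_jp_j-r_ip_i$ is a positive multiple of $n-\frac{r_i/r_j-\cos a_k}{\sin a_k}p_i$, where $n$ is the unit tangent vector at $p_i$ pointing to $p_j$. It follows that the angle sum of a flower is $\Len(t)$, where
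\begin{equation}\label{t}
t_j=\frac{s_j-\cos a_j}{\sin a_j}.
\end{equation}
The jump of $t'$ at $\varphi_j$ is
\begin{equation}\label{J}
J_j(t)=\frac{t_{j+1}-t_j\cos\omega_{j+2}}{\sin\omega_{j+2}}+\frac{t_{j-1}-t_j\cos\omega_{j+1}}{\sin\omega_{j+1}} .
\end{equation}
The integrand of $\Len$ has positive second derivative in $t'$. So the first variation formula gives
\begin{equation}\label{firstvar}
\partial\Len/\partial t_j=-\beta_j(t)J_j(t),\qquad\text{with }\beta_j\text{ smooth and positive}.
\end{equation}

Call $t$ \emph{convex} if all $J_j(t)\ge0$. We use two standard facts about an interval of length less than $\pi$. A solution of $t''+t=0$ on it is increasing as a function of its two end values. A convex $t$ lies below the solution with the same end values.

\begin{lemma}\label{dichotomy}
If $\Len(t)\le2\pi$ and $\pi\le\varphi'-\varphi\le\Omega$, then $t(\varphi)+t(\varphi')\ne0$.
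\end{lemma}

\begin{proof}
Consider an arc of $\Gamma_t$ from $P$ to $Q$, where $P$ and $Q$ have opposite latitudes, along which the longitude increases by at least $\pi$. Let $P'$ be the point where it has increased by exactly $\pi$. The part from $P$ to $P'$ has length at least $\pi-d(-P,P')$. Now $d(-P,P')$ is the difference between the latitudes of $P'$ and $Q$. Hence the arc has length at least $\pi$, and strictly more if $P'$ is reached before its end.

If $t(\varphi)+t(\varphi')=0$, this applies to $[\varphi,\varphi']$, and with strict inequality to $[\varphi',\varphi+2\Omega]$. Thus $\Len(t)>2\pi$.
\end{proof}

When $\Len(t)\le2\pi$, the function $t(\varphi)+t(\varphi+\Omega)$ therefore has a constant sign, which is the sign of each $t_j+t_{j+3}$. We call it the \emph{type} of $t$.

\begin{lemma}\label{compare}
Let $t^*$ be convex. Suppose that $t\le t^*$, $\Len(t)\le2\pi$, and $t$ has positive type. Then $\Len(t)\ge\Len(t^*)$, with equality only if $t=t^*$.
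\end{lemma}

\begin{proof}
The closed set $Z=\{x\in\R^6:x\le t^*,\ \Len(x)\le2\pi,\ x_1+x_4\ge0\}$ contains $t$. Its elements have positive type, so $x_j>-x_{j+3}\ge-t^*_{j+3}$. Hence $Z$ is compact. Let $x$ be any minimizer of $\Len$ on $Z$.

If $x_j<t_j^*$, then $J_j(x)=0$. Otherwise, by \eqref{firstvar}, a small change of $x_j$ would lower $\Len$ within $Z$. So $x''+x=0$ away from the points $\varphi_j$ with $x_j=t_j^*$. A solution on an interval of length $\pi$ has opposite end values. By Lemma \ref{dichotomy}, such contact points therefore exist, and consecutive ones are less than $\pi$ apart. Between them, convexity gives $t^*\le x$. Thus $x=t^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
Define $t$ by \eqref{t}, so that $\Len(t)=2\pi$. We first show that $t$ has positive type. Put $t_j^*=\cot a_j$, so that $-t_j<t_j^*$. If $t$ had negative type, then $0<-t_j-t_{j+3}<2\cot a_j$, so all $a_j<\pi/2$. By \eqref{J} and the spherical cosine law,
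$$J_j(t^*)=\frac{(1-\cos a_j)(\cos a_{j+1}+\cos a_{j+2})}{|\det(p_1,p_2,p_3)|\,\sin a_j}>0 .$$
Lemma \ref{compare} applied to $-t$ gives $\Len(t^*)<2\pi$. But $-t^*$ is the limit of \eqref{t} as all $s_j\to0$. So \eqref{cos} gives $\Len(t^*)=2(a_1+a_2+a_3)\ge2\pi$, a contradiction.

Let $t^0_j=\tan(a_j/2)$ correspond to $s_j\equiv1$. Then $\Len(t^0)=2\pi$. By \eqref{lin} and \eqref{firstvar}, $J_j(t^0)$ is a positive multiple of $w_j$, so $t^0$ is convex. If all $w_j>0$, then $t\le t^0$, and Lemma \ref{compare} gives $t=t^0$.

Suppose instead that, say, $w_3=w_6=0$. Then $t^0$ is a positive solution of the differential equation on $[\varphi_2,\varphi_4]$ and on $[\varphi_5,\varphi_7]$. So their common length satisfies
\begin{equation}\label{right}
\omega_1+\omega_2<\pi .
\end{equation}
Let $\hat t$ arise from $t$ by replacing it on both intervals by the solution with the same end values. Then $\hat t\le t^0$ and $\hat t_1+\hat t_4>0$. By the spherical triangle inequality, $\Len(\hat t)\le\Len(t)$, with equality only if $\hat t=t$. Lemma \ref{compare} now gives $t=\hat t=t^0$.
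\end{proof}

For tangent circles, B\'ar\'any, F\"uredi and Pach \cite{BFP} showed that $1/r$ is subharmonic. Theorem \ref{max} yields a substitute.

\begin{corollary}\label{subharmonic}
Assume \eqref{H}. For each $M$ there are $q\ge2$ and $c>0$ such that every flat flower with $|\log s_j|\le M$ satisfies
$$\sum_jw_j(s_j^q-1)\ge c\sum_j(\log s_j)^2,\qquad\text{that is,}\qquad \Delta r^{-q}\ge c\,r^{-q}\mu .$$
\end{corollary}

\begin{proof}
Let $x_j=\log s_j$ and expand the angle sum to second order at $x=0$. The linear term is $-\sum w_jx_j$. If $w_3=w_6=0$, there is no term $x_3x_6$, and the coefficients of $x_3^2$ and $x_6^2$ are positive by \eqref{J}, \eqref{firstvar} and \eqref{right}. So in all cases flatness gives, for small $|x|$,
$$\sum_j w_jx_j\ge c_1|x|^2-C_1\sum_jw_jx_j^2$$
with constants $c_1,C_1>0$. Since $e^y-1-y\ge\frac13\min\{y^2,|y|\}$, there is $\delta>0$ such that $\sum w_j(e^{qx_j}-1)\ge qc_1|x|^2$ whenever $|x|\le\delta$ and $q\ge3C_1$.

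The remaining flat flowers lie in a compact set of flat flowers with $x\neq0$. On this set $\max\{x_j:w_j>0\}$ has a positive lower bound, by Theorem \ref{max}. So $\sum w_j(e^{qx_j}-1)\ge1$ there for large $q$.
\end{proof}

\subsection{A ring lemma}
The next lemma extends the one in \cite[Section 3.2]{LXZ} up to the threshold. The use of limiting angles goes back to Thurston \cite{Th}; see also \cite{He}.

\begin{lemma}\label{ring}
Suppose that $a_1+a_2+a_3>\pi$, or that \eqref{H} holds. Then there is $M=M(I)$ such that $|\nabla_ju|\le M$ for every embedded label $u$ and every $j$.
\end{lemma}

\begin{proof}
Otherwise, after translating, scaling and passing to a subsequence, there are embedded labels with $r_n(0)=1$ such that $r_n(v)$ converges in $[0,+\infty]$ for each $v$, and the limit is $+\infty$ at a neighbor $v'$ of $0$. We develop each surface with the vertex $0$ at the origin.

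Call a vertex \emph{large} if its limit is $+\infty$, and \emph{small} otherwise. An edge or face is \emph{mixed} if it has vertices of both kinds. Each mixed face has two mixed edges, so $0v'$ lies in a chain of mixed faces that is either closed or bi-infinite. A mixed face is \emph{wide} if it has two large vertices, and \emph{narrow} otherwise. The \emph{outer side} of a wide face joins its large vertices. If this side has class $k$, then \eqref{cos} shows that $I_k\le 1$ and that the angle at the small vertex tends to $a_k$. In a narrow face, the angle at the large vertex tends to $0$.

\textbf{Step 1:} the chain is closed. Take a finite subchain containing $0v'$. Its small vertices stay bounded and its large vertices tend to infinity. Choose open disks $D$ about the origin, with radii $\rho_n\to\infty$, whose closures miss these large vertices.

Intersect the faces of the subchain with $D$ and delete their outer sides. For large $n$ the remaining set is connected, since the pieces are convex and consecutive ones share a small vertex. By embeddedness it avoids all the outer sides of the subchain, each of which meets $D$ in a full chord or not at all. So it lies in one component $U$ of the complement of these chords in $D$. The set $U$ is convex and has perimeter at most $2\pi\rho_n$.

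For a wide face $T$ of the subchain, let $\Sigma_T$ be the infinite sector spanned by $T$ at its small vertex. Then $U\cap\Sigma_T\subset T$, because $U$ is convex, contains the apex and avoids the outer side. Hence the arcs $\partial U\cap\Sigma_T$ have disjoint interiors. The endpoints of such an arc are the points where the mixed edges of $T$ cross $\partial D$. Their distance is $(2\sin\frac{a_k}2+o(1))\rho_n$.

The subchain therefore has at most $\pi/\min_k\sin\frac{a_k}2$ wide faces. Consecutive narrow faces share their large vertex, so a bi-infinite chain would have infinitely many wide faces. Thus the chain is closed.

\textbf{Step 2:} counting angles. The midpoints of the mixed edges of the chain form a simple closed polygon. Traverse it with the small vertices on the left, and orient the mixed edges from small to large. Across a wide face the mixed edge turns counterclockwise by the angle at the small vertex. Across a narrow face it turns clockwise by the angle at the large vertex. It stays transverse to the polygon, so the total rotation is $2\pi$ if the interior is on the left, and $-2\pi$ otherwise. Letting $n\to\infty$, we see that the interior is on the left and that
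\begin{equation}\label{count}
\sum_{T\text{ wide}}a_{k(T)}=2\pi ,
\end{equation}
where $k(T)$ is the class of the outer side.

Let $A\ni0$ be the finite set of enclosed vertices. For each $j$, let $v\in A$ maximize the linear function equal to $1$ on $e_j$ and $e_{j+1}$. Then $v,v+e_j,v+e_{j+1}$ is a wide face of the chain, with outer side of class $j+2$. These six faces are distinct. So \eqref{count} forces $a_1+a_2+a_3=\pi$, and there are no other wide faces. In particular \eqref{H} holds.

The outer sides now form a closed path of six edges winding around $0$. It has a vertex on each of the six lattice rays from $0$, so it is the link of $0$. Thus all neighbors of $0$ are large, contrary to Theorem \ref{max}.
\end{proof}

\subsection{The energy of a face}
Define
$$\En(T)=\sum_{i=1}^3(\alpha_i-\theta_i)u_i .$$
This is unchanged when a constant is added to $u$. Under the structure condition its positivity is a consequence of the convexity in \cite{Guo,Luo,Xu}. The point of the next proposition is its second case.

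\begin{proposition}\label{energy}
Suppose that the structure condition holds, or that $T_0$ is obtuse and all $I_k\ge-\frac12$. Then for each $M$ there is $c>0$ such that $\En(T)\ge c\,\mu(T)$ whenever all $|u_i-u_j|\le M$.
\end{proposition}

\begin{proof}
For small $\mu(T)$ this follows from \eqref{lin} and \eqref{dirichlet}. By compactness it suffices to show that $\En(T)>0$ for each non-constant $u\in\R^3$.

Consider $\psi(s)=\sum(\alpha_i-\theta_i(su))u_i$ on $[0,1]$. It is continuous and vanishes at $0$. Heron's expression for the squared area is analytic in $s$ and positive at $0$, so it has finitely many zeros. Where it is negative, $\psi$ is locally constant. Where it is positive and $N>0$, Lemma \ref{jac} gives $\psi'>0$. Therefore
\begin{equation}\label{ray}
\En(T)>0\quad\text{if $N>0$ on the segment from $0$ to $u$}.
\end{equation}
By Lemma \ref{basic}(a), this proves the proposition under \eqref{structure}.

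From now on assume that \eqref{structure} fails, that $\alpha_3>\pi/2$, and that all $I_k\ge-\frac12$. Then
$$\lambda_k\ge1,\qquad\lambda_3^2>\lambda_1^2+\lambda_2^2,\qquad I_3>1+I_1+I_2\ge0 .$$
The bound $I_k\ge-\frac12$ also gives
\begin{equation}\label{half}
|s+I_k|<1+I_k\quad\text{and}\quad m_k(s)<\lambda_k\qquad(0<s<1),
\end{equation}
with the reverse inequalities for $s>1$. Up to exchanging the indices $1$ and $2$, there are two cases.

\textbf{Case 1:} $r_3<r_2\le r_1$ or $r_3>r_2\ge r_1$. Write
$$\En(T)=(\alpha_1-\theta_1)(u_1-u_2)+(\alpha_3-\theta_3)(u_3-u_2).$$
By \eqref{cos}, $\alpha_i-\theta_i$ has the sign of
$$G_i=(r_i/r_j+I_k)(r_i/r_k+I_j)-\gamma_i-m_k(r_i/r_j)\,m_j(r_i/r_k)\cos\alpha_i ,$$
which vanishes at equal radii. Since $\cos\alpha_3<0$, \eqref{half} shows that the second term of $\En(T)$ is positive.

Regard $G_1$ as a function of $x=r_1/r_2$ and $y=r_1/r_3$. It remains to prove that $G_1\ge0$ if $1\le x\le y$, and $G_1\le0$ if $y\le x\le1$. On the diagonal,
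\begin{gather*}
2G_1(x,x)=(m_3(x)-m_2(x))^2+2(1-\cos\alpha_1)m_2(x)m_3(x)-\lambda_1^2,\\
m_3(x)-m_2(x)=\frac{2(I_3-I_2)}{m_3(1/x)+m_2(1/x)} .
\end{gather*}
So both claims hold for $x=y$, by \eqref{half}. Next,
$$\partial_yG_1=m_3(x)\big(m_3'(x)-m_2'(y)\cos\alpha_1\big).$$
The function $m_k$ is convex if $I_k\le1$ and concave if $I_k\ge1$, with $m_k'(1)=\lambda_k/2$ and $m_k'(+\infty)=1$. Also $\partial m_k'/\partial I_k=(1+I_ks)/m_k^3$ and $m_3'>0$.

Suppose that $1\le x\le y$ and $I_2>1$, or that $y\le x\le1$ and $I_2\le1$. Then $m_2'(y)\le m_2'(x)\le m_3'(x)$. So $\partial_yG_1\ge0$, and the claim follows from the diagonal case.

Suppose that $1\le x\le y$ and $I_2\le1$. From $\lambda_3^2>\lambda_2+1$ we get $\lambda_2^2+\lambda_3^2-\lambda_1^2\le\lambda_2\lambda_3^2$, that is, $\cos\alpha_1\le\lambda_3/2$. Hence $m_3'(x)\ge\min\{1,\lambda_3/2\}\ge\cos\alpha_1$. As $m_2'\le1$, again $\partial_yG_1\ge0$.

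Finally suppose that $y\le x\le1$ and $I_2>1$. Then $G_1$ is convex in each variable, and $G_1(0,0)\le0$ by the diagonal case. So it suffices to check that
$$G_1(1,0)=\lambda_3\big((\lambda_2-1)\cos\alpha_1-\lambda_3/2\big)\le0 .$$
Here $\gamma_1,\gamma_3>0$, so $\gamma_2<0$. This gives $\lambda_3<4$ by \eqref{gamma}. It also gives $I_3>2I_2$, that is, $\lambda_3^2>2\lambda_2^2-2$. Thus $\lambda_2<3$, and $4(\lambda_2-1)^2<2\lambda_2^2-2<\lambda_3^2$, as required.

\textbf{Case 2:} $r_1\ge r_3\ge r_2$. Now put $x=r_3/r_1=e^{-X}$ and $y=r_2/r_3=e^{-Y}$, so that $X,Y\ge0$ and
$$\En(T)=X(\alpha_1-\theta_1)+Y(\theta_2-\alpha_2).$$
By \eqref{half}, $l_{23}/l_{13}=m_1(y)/m_2(1/x)\le\lambda_1/\lambda_2$. The sine law gives
\begin{equation}\label{sine}
\frac{\sin\theta_1}{\sin\alpha_1}\le\frac{\sin\theta_2}{\sin\alpha_2}.
\end{equation}
For $0<s\le1$ let $g_k(s)=(s+I_k)/(1+I_ks)$. It varies monotonically from $I_k$ to $1$, and $0\le\partial g_k/\partial I_k\le\frac43$ for $I_k\ge-\frac12$. The quantity $N$ has the sign of $g_2(x)g_1(y)+g_3(xy)$, and $g_3>0$.

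By \eqref{ray} we may assume that $N\le0$ at some point $(\xi,\eta)=(x^s,y^s)$ with $0<s\le1$. Then $g_1(\eta)$ or $g_2(\xi)$ is negative. Suppose that $g_1(\eta)<0$. Then $\eta<-I_1$ and
$$g_3(\xi\eta)\le|I_1|\,g_2(\xi)\le\tfrac12g_2(\xi).$$
This excludes $I_2>1$, which would give $g_2(\xi)\le g_3(\xi)\le g_3(\xi\eta)$. So $g_2\le1$, and both $I_3$ and $\xi\eta$ are at most $g_3(\xi\eta)\le|I_1|$. Consequently
$$g_3(\xi\eta)=\xi\eta+I_3\big(1-\xi\eta\,g_3(\xi\eta)\big)\ge\xi\eta+\tfrac34I_3,\qquad
g_2(\xi)\le\frac{2\xi-1}{2-\xi}+\tfrac43\big(I_2+\tfrac12\big).$$
Since $I_2+\frac12<I_3$, we obtain
$$2\xi\eta\le\frac{2\xi-1}{2-\xi}=\xi^3-\frac{(1-\xi)^3(1+\xi)}{2-\xi}\le\xi^3 .$$
Hence $\xi>\frac12$ and $\eta<\xi^3$. The argument for $g_2(\xi)<0$ is symmetric. We are left with two subcases.

\emph{Case 2(a):} $I_1+I_3\le0$, $y<-I_1$ and $Y>3X$. Here $\lambda_1^2+\lambda_3^2\le4$, so $\lambda_1^2<\frac32$ and $I_1,I_2<0<I_3\le\frac12$. Thus $\gamma_1<0$ and $-\frac34\le\gamma_2<0$. We have $m_3\ge1$ and $m_1\ge\sqrt3/2$, so \eqref{cos} and \eqref{gamma} give
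$$\cos\theta_2<\tfrac2{\sqrt3}|\gamma_2|\le\sqrt{|\gamma_2|}\le\frac{\lambda_1\lambda_3}4+\frac{|\gamma_2|}{\lambda_1\lambda_3}=\cos\alpha_2 .$$
So $\theta_2>\alpha_2$. Also $\theta_1<\pi/2$ by \eqref{cos}, because $\gamma_1<0$. If $\theta_1>\alpha_1$, then \eqref{sine} and the concavity of sine and cosine give
$$\tfrac12(\theta_1-\alpha_1)\cot\alpha_1\le\frac{\sin\theta_1}{\sin\alpha_1}-1\le(\theta_2-\alpha_2)\cot\alpha_2 .$$
Moreover
$$\frac{\cot\alpha_2}{\cot\alpha_1}=\frac{\lambda_3^2+\lambda_1^2-\lambda_2^2}{\lambda_3^2-\lambda_1^2+\lambda_2^2}\le\max\Big\{1,\frac{\lambda_1^2}{\lambda_2^2}\Big\}\le\frac32 .$$
In any case $\theta_1-\alpha_1\le3(\theta_2-\alpha_2)$, and $\En(T)\ge(Y-3X)(\theta_2-\alpha_2)>0$.

\emph{Case 2(b):} $I_2+I_3\le0$, $x<-I_2$ and $X>3Y$. Here $\lambda_2^2<\frac32$ and $\lambda_3^2\le3$. Hence $\alpha_3\le2\pi/3$ and $R_0\le1$. So
$$l_{23}/l_{12}=x\,m_1(y)/m_3(xy)<\lambda_1/2\le\sin\alpha_1,$$
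which implies $\theta_1<\alpha_1$. By \eqref{sine},
$$(\alpha_2-\theta_2)\cot\alpha_2\le1-\frac{\sin\theta_2}{\sin\alpha_2}\le\frac{\alpha_1-\theta_1}{\sin\alpha_1}.$$
As $\alpha_3$ is obtuse, $\cos\alpha_2>\lambda_1/\lambda_3$, so $\tan\alpha_2/\sin\alpha_1<\lambda_2\lambda_3/\lambda_1^2<3$. Thus $\En(T)\ge(X-3Y)(\alpha_1-\theta_1)>0$.
\end{proof}

\subsection{An inequality for simple polygons}
The following lemma turns embeddedness into an upper bound for the energy.

\begin{lemma}\label{polygon}
Let $z_1,\dots,z_n$ be the vertices of a simple closed polygon, with exterior angles $\tau_k\in(-\pi,\pi)$ and sides $l_k=|z_{k+1}-z_k|$. If $\max_kl_k=1$, then
$$\Big|\sum_k\tau_k\log l_k\Big|\le\pi n\log(2n)+3\pi\sum_k|\log l_{k+1}-\log l_k| .$$
\end{lemma}

\begin{proof}
Fix $s\in(0,1)$, and call the index $k$ and its side \emph{short} if $l_k<s$. The short sides have total length less than $ns$. So there is a square grid of mesh $ns$ whose lines avoid all short sides and all vertices. Divide the vertices into maximal runs of consecutive vertices lying in one square.

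The sum of the $\tau_k$ over a run is at most $2\pi$ in absolute value. This is clear if the run is the whole polygon. Otherwise the run, with parts of the two adjoining sides, is a crosscut of its square. Closing it counterclockwise along the boundary of the square gives a simple polygon of total turning $2\pi$, and the added exterior angles have sum in $[0,4\pi]$.

Let $\nu(s)$ be the number of $k$ with $l_k<s\le l_{k+1}$. At most $\nu(s)$ runs contain a short index. Any other index $k$ in such a run is either its last one or satisfies $s\le l_k<2ns$. Hence
$$\Big|\sum_{l_k<s}\tau_k\Big|\le3\pi\nu(s)+\pi\,\#\{k:s\le l_k<2ns\}.$$
Integrating against $ds/s$ over $(0,1)$ proves the lemma.
\end{proof}

\section{Rigidity of hexagonal triangulations of the plane}\label{s4}

Let $B(v,R)$ be the Euclidean disk of radius $R$ about $v$, and $B_R=B(0,R)$. Sums over a disk run over its vertices, and $R$ is always large.

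\begin{proposition}\label{rigid1}
Under the hypotheses of Proposition \ref{energy}, the weight is rigid.
\end{proposition}

\begin{proof}
In both cases $a_1+a_2+a_3>\pi$. In the first this is Lemma \ref{basic}(a). In the second, all $a_k\ge\pi/3$ and one exceeds $\pi/2$. Let $u$ be embedded. By Lemma \ref{ring} and Proposition \ref{energy}, $\mu$ is bounded and $\En(T)\ge c\mu(T)$ on every face. Put
$$S(R)=\sup_{v\in V}\sum_{B(v,R)}\mu .$$

\textbf{Step 1:} $S(R)\le CR\log R$. Let $P_n$ be a lattice hexagon of combinatorial radius $n$. Its boundary develops to a simple polygon with $6n$ sides. Let $\tau_v$ be the exterior angles of this polygon, and $\tau_v^0$ those of $P_n$. By flatness at the interior vertices,
$$\sum_{T\subset P_n}\En(T)=\sum_{v\in\partial P_n}(\tau_v-\tau_v^0)u(v).$$
Scale so that the longest side of the polygon has length $1$. On $\partial P_n$ we then have $|u|\le Cn$, and $u(v)$ differs by at most $C$ from the logarithm of either adjacent side. Only six of the $\tau^0_v$ are non-zero. So Lemma \ref{polygon} bounds the sum by $Cn\log n$.

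\textbf{Step 2:} for every $v$,
\begin{equation}\label{potential}
\sqrt{\mu(v)}\le C\,W(v),\qquad W(v)=\sum_{v'\in V}\frac{\mu(v')}{(1+|v-v'|)^2}.
\end{equation}
First note that if $S(R)\le CR^\beta$ with $0<\beta<2$, then summation over dyadic annuli shows that $W$ is bounded and that
\begin{equation}\label{sumW}
\sum_{B(v,R)}W\le CR^\beta\log R .
\end{equation}
By Step 1 this holds with $\beta=5/4$.

Sum \eqref{lin} around each vertex. The three error terms of a face add up to zero, so flatness gives $\Delta u=\sum_j\nabla_jX_j$, for functions $X_j$ with $|X_j|\le C\mu$.

The symbol of $-\Delta$ on the dual torus is $\sigma(\xi)=\sum_{k=1}^3w_k|e^{\mathrm i\xi\cdot e_k}-1|^2$. By \eqref{dirichlet} it vanishes only at $0$, and it is comparable to $|\xi|^2$ near $0$. Let $H_{ij}$ be the convolution kernel with symbol $-(e^{\mathrm i\xi\cdot e_i}-1)(e^{\mathrm i\xi\cdot e_j}-1)/\sigma(\xi)$. The derivatives of order $m$ of this symbol are $O(|\xi|^{-m})$. So a smooth dyadic piece at $|\xi|\approx2^{-n}$ contributes at most $C4^{-n}(1+2^{-n}|v|)^{-3}$ to $|H_{ij}(v)|$. Hence $|H_{ij}(v)|\le C(1+|v|)^{-2}$.

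The function $f_i=\sum_jH_{ij}*X_j$ satisfies $|f_i|\le CW$ and $\Delta f_i=\Delta\nabla_iu$. Thus $\nabla_iu-f_i$ is bounded and has Fourier transform supported at $0$, so it is constant. The averages of $|f_i|$ and of $\mu$ over $B_R$ tend to $0$, so the constant is $0$. This proves \eqref{potential}.

\textbf{Step 3:} iteration. Let $0\le\eta\le1$ be $R^{-1}$-Lipschitz, equal to $1$ on $B(v,R)$ and to $0$ outside $B(v,2R)$. Let $\eta_T$ be its maximum on the vertices of $T$. For any constant $b$, flatness gives
$$\sum_T\sum_{v_i\in T}(\alpha_i-\theta_i)\,\eta(v_i)^2(u_i-b)=0 .$$
Since $|\alpha_i-\theta_i|\le C\sqrt{\mu(T)}$, it follows that
$$c\sum_T\eta_T^2\mu(T)\le\sum_T\eta_T^2\En(T)\le\frac CR\sum_T\eta_T\sqrt{\mu(T)}\,\max_T|u-b| .$$
Apply the Cauchy--Schwarz inequality. Then apply the Sobolev--Poincar\'e inequality $\min_b\|f-b\|_{L^2}\le C\|\nabla f\|_{L^1}$ on $B(v,4R)$ to the piecewise linear extension of $u$. This yields
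$$\sum_{B(v,R)}\mu\le\frac C{R^2}\min_b\sum_{B(v,3R)}(u-b)^2\le\frac C{R^2}\Big(\sum_{B(v,5R)}\sqrt\mu\Big)^2 .$$
By \eqref{potential} and \eqref{sumW}, a bound $S(R)\le CR^\beta$ with $0<\beta<2$ therefore improves to $S(R)\le CR^{2\beta-2}\log^2R$. From $\beta=5/4$ we pass to $\beta=3/4$, and then to $S(R)\to0$. So $\mu=0$.
\end{proof}

\begin{proposition}\label{rigid2}
If \eqref{H} holds, the weight is rigid.
\end{proposition}

\begin{proof}
Let $u$ be embedded, and let $\Phi:\C\to\C$ be its developing map, orientation preserving and affine on each face. By Lemma \ref{ring}, $\mu$ is bounded. By Lemma \ref{basic}(c), the shapes of the image faces lie in a compact set of non-degenerate triangles. So the injective map $\Phi$ is quasiconformal, and its dilatation satisfies
\begin{equation}\label{dilatation}
0\le K-1\le C\sqrt{\mu(v)}\quad\text{on the faces at }v .
\end{equation}
A quasiconformal embedding of $\C$ in $\C$ is onto and quasisymmetric \cite[Chapter 3]{AIM}. Let $A(R)$ be the area of $\Phi(B_R)$, and put $\bar r(R)=\sqrt{A(R)}/R$. Take $q$ from Corollary \ref{subharmonic}.

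\textbf{Step 1:} $r\ge c\,\bar r(R)$ on $B_{3R}$. The argument is modeled on Ahlfors' proof of the Schwarz lemma \cite{Ah}. Let $v_0\in B_{3R}$, and let $\rho$ be the distance from $\Phi(v_0)$ to $\Phi(\partial B(v_0,R))$. Quasisymmetry gives $\rho\ge c\sqrt{A(R)}$, so it suffices to show that $r(v_0)\ge c\rho/R$.

For this step, normalize so that $\Phi(v_0)=0$ and $\rho=1$. Put
$$\chi=1-|\Phi|^2,\qquad f=\max\{\chi,0\}/r .$$
Then $f$ is supported in $B(v_0,R)$. Consider a vertex $v$ with $f(v)\ge C_0$, where $C_0$ is a large constant. Then $r(v)\le1/C_0$, and $\epsilon_j=\nabla_j\chi/\chi$ satisfies $|\epsilon_j|\le C/f\le\frac12$ at $v$. Up to a common rotation, $\nabla_j\Phi=re_j+O(r\sqrt\mu)$. Since $\sum w_je_j=0$, we get $|\Delta\Phi|\le Cr\sqrt\mu$. Hence
$$\sum_jw_j\epsilon_j=-\frac{2\operatorname{Re}(\overline\Phi\,\Delta\Phi)+\sum_jw_j|\nabla_j\Phi|^2}{\chi}\ge-\frac{C\sqrt\mu}f-\frac C{f^2}.$$
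Using Corollary \ref{subharmonic}, $(1+\epsilon)^q\ge1+q\epsilon$ and $|s_j^q-1|\le C\sqrt\mu$, we find
$$\frac{\Delta f^q}{f^q}=\sum_jw_j\big(s_j^q(1+\epsilon_j)^q-1\big)\ge c\mu-\frac{C\sqrt\mu}f-\frac C{f^2}\ge-\frac C{f^2}.$$

Let $b=\max f$; we may assume $b\ge 2C_0$. For a suitable constant $C_1$, the function $f^q+C_1b^{q-2}|v-v_0|^2$ has positive Laplacian on $\{f\ge C_0\}$. As all $w_j\ge0$, its maximum over this set and its neighbors is attained where $f<C_0$. Thus $b^q\le C_0^q+Cb^{q-2}R^2$. This gives $1/r(v_0)\le b\le CR$.

\textbf{Step 2:} $\int_{|z|>1}(K-1)|z|^{-2}\,dx\,dy<\infty$. Let $\eta\ge0$ be a smooth cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|\Delta\eta|\le CR^{-2}$. By Corollary \ref{subharmonic} and Step 1,
$$c\sum_{B_R}r^{-q}\mu\le\sum_V\eta\,\Delta r^{-q}=\sum_Vr^{-q}\Delta\eta\le C\,\bar r(R)^{-q}.$$
Comparing areas gives $\sum_{B_{R/2}}r^2\le CR^2\bar r(R)^2$. Let $\delta=2/(q+2)$. Use the first estimate where $r\le R^\delta\bar r(R)$, and the second, with the boundedness of $\mu$, elsewhere. We obtain
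$$\sum_{B_{R/2}}\mu\le CR^{q\delta}+CR^{2-2\delta}\le CR^{2-2\delta}.$$
By \eqref{dilatation} and the Cauchy--Schwarz inequality, $\int_{B_R}(K-1)\le CR^{2-\delta}$. The claim follows by summing over dyadic annuli.

\textbf{Step 3:} conclusion. We use Morrey's isoperimetric argument \cite{Mo}. Let $\overline K(R)$ be the mean of $K$ on $\partial B_R$. Since $\|D\Phi\|^2=K\det D\Phi$,
$$4\pi A(R)\le\Big(\int_{\partial B_R}\|D\Phi\|\Big)^2\le2\pi R\,\overline K(R)\,A'(R)$$
for almost every $R$. Hence $(\log\bar r)'\ge-(\overline K-1)/R$. By Step 2, $\bar r(R)$ stays bounded away from $0$ as $R\to\infty$. By Step 1, $\inf_Vr>0$.

So $r^{-q}$ is bounded and subharmonic for the random walk on $V$ with conductances $w_j$. This walk is symmetric, irreducible and of finite range on a two-dimensional lattice, so it is recurrent. Therefore $r$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
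Part (a) was proved in Section \ref{s2}, and it gives the necessity in (b). Part (c) is contained in Proposition \ref{rigid1}. For the sufficiency in (b), let $T_0$ be non-obtuse and $a_1+a_2+a_3\ge\pi$. If $R_0\ge1$, apply Lemma \ref{basic}(b) and part (c). If $R_0<1$, apply Proposition \ref{rigid2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If all $I_k\ge-\frac12$, then all $\Theta_k\le2\pi/3$. Rigidity follows from Theorem \ref{thmB}(b) if $T_0$ is not obtuse, and from Proposition \ref{rigid1} if it is. A constant weight in $(-1,-\frac12)$ is admissible and has $\sum\Theta_k>2\pi$, so it is not rigid by Theorem \ref{thmB}(a).
\end{proof}

\end{document}
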